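\documentclass{article}
\usepackage[text={160mm,232mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\ol}{\overline}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Id}{\mathrm I}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\disc}{disc}
\newcommand{\smt}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{#3}
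\theoremstyle{named}
\newtheorem*{namedtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}

\title{Automorphisms of modular curves and rigid Hecke correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dose, Lido and Mercuri that a geometrically connected modular curve $X_H$ of prime level $p>311$ has only modular automorphisms. The proof works for $p>181$, includes the Borel case and needs no machine computation. It uses a single Hecke correspondence, which vanishes on the CM part of the Jacobian and has negative self-intersection on $X_H\times X_H$. A variant gives the same conclusion in arbitrary level once the genus is large enough, as those authors conjectured.
\end{abstract}

\section{Introduction}

A complex projective curve of genus at least~$2$ has finitely many automorphisms, but it is usually hard to list them. For a modular curve there is a natural candidate list: the \emph{modular} automorphisms, which are induced by rational M\"obius transformations of the upper half-plane (Definition~\ref{def:modular}). The problem is to decide when this list is complete.

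For the curves $X_0(n)$ of genus at least~$2$, the list is complete except for $n=37,63,108$, by the work of Ogg, Kenku and Momose, Elkies, and Harrison \cite{Ogg77,KM88,Elk90,Har11}. Curves attached to Cartan subgroups and their normalizers are treated in \cite{Gon16,DLM22}. Dose, Lido and Mercuri \cite{DLM26} recently settled all the curves $X_H$ of prime level $p>311$. We give a simpler proof of their theorem, which also lowers the bound.

\begin{namedtheorem}[Theorem \ref{thm:prime}]
Let $p>181$ be a prime and let $H$ be a proper subgroup of $\GL_2(\ZZ/p\ZZ)$ with $-\Id\in H$ and $\det(H)=(\ZZ/p\ZZ)^\times$. Then $X_H$ has only modular automorphisms.
\end{namedtheorem}

As in \cite{KM88,DLM22,DLM26}, we start from the relation $T_\ell u=u^\sigma T_\ell$ between an automorphism~$u$, a Hecke operator $T_\ell$ and a Frobenius element $\sigma$ at~$\ell$. One proves it on the Jacobian, lifts it to the curve, and deduces that $u$ is modular. Each of these three steps can be shortened.

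\begin{itemize}
\item In \cite{DLM26} the relation is proved on the non-CM part of the Jacobian by a study of its endomorphism algebra. The CM part is then shown to be small, by class number estimates and a check of the primes below~$2^{14}$. We take $\ell$ inert in the CM field, so that $T_\ell$ kills the CM part whatever its size. On the non-CM part, the relation follows from Schur's lemma.
\item The lift to the curve is obtained in \cite{DLM26} from lower bounds for the gonality, and the subgroups of order divisible by $p$ are left to a separate theorem of Kamienny. We show that $T_\ell$ has negative self-intersection when the genus exceeds $\ell^2+3\ell+4$. It is then determined by its bidegree and its action on the Jacobian. This applies to every $H$, and replaces both the gonality bounds and Kamienny's theorem.
\item Modularity is deduced in \cite{DLM22,DLM26} by recognizing cusps and elliptic points from the multiplicities in the divisors $T_\ell(P)$, with special arguments for $\ell=2,3$. We show directly, for all $\ell$ at once, that $u$ preserves the hyperbolic metric.
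\end{itemize}

The techniques have precedents. The use of Schur's lemma is familiar from the theory of inner twists \cite{Rib80,Mom81}. The bound on the self-intersection is modeled on Ihara's bound for the number of points of a curve over a finite field \cite{Iha81}. The passage from commutation with a Hecke correspondence to invariance of the hyperbolic measure, and from there to modularity, is an idea of Clozel and Ullmo \cite{CU03}. We prove the three statements we need, and we assume no result of \cite{DLM26}.

The choice of a Hecke operator that kills the CM part also proves \cite[Conjecture~1.1]{DLM26}.

\begin{namedtheorem}[Theorem \ref{thm:general}]
A geometrically connected modular curve $X_H$, of any level, has only modular automorphisms as soon as its genus exceeds an absolute constant.
\end{namedtheorem}

Section~\ref{sec:jac} proves the relation on the Jacobian, and Section~\ref{sec:mod} completes the proof of the main theorem. Section~\ref{sec:general}, which is not needed for prime level, proves Theorem~\ref{thm:general}.

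\subsection*{Notation and conventions}

We fix $n\ge2$ and a subgroup $H<\GL_2(\ZZ/n\ZZ)$ that contains $-\Id$ and has surjective determinant. The curve $X_H$ is defined over $\QQ$ and geometrically connected. Its non-cuspidal points are the pairs $(E,\phi)$, where $E$ is an elliptic curve and $\phi\colon(\ZZ/n\ZZ)^2\to E[n]$ is an isomorphism, up to composition with elements of~$H$. We write $g$ for its genus and $J_H$ for its Jacobian. Automorphisms and endomorphisms are geometric. If $g\ge2$, all the automorphisms of $X_H(\CC)$ are defined over~$\ol\QQ$.

Let $\Gamma_H$ be the inverse image of $H$ in $\SL_2(\ZZ)$ and let $\ol\HH=\HH\cup\PP^1(\QQ)$. The uniformization $\pi\colon\ol\HH\to\Gamma_H\backslash\ol\HH=X_H(\CC)$ satisfies
\begin{equation}\label{eq:unif}
\pi(\gamma\tau)=(E_\tau,\psi_\tau\gamma^{-1})\qquad\text{for }\tau\in\HH,\ \gamma\in\SL_2(\ZZ),
\end{equation}
where $E_\tau=\CC/(\ZZ+\ZZ\tau)$ and $\psi_\tau$ sends the standard basis to $(1/n,-\tau/n)$.

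We view correspondences as divisors on $X_H\times X_H$, and denote by $\Delta$ the diagonal and by $C^t$ the transpose of~$C$. For a squarefree $r>1$ prime to~$n$, the Hecke correspondence is
\[
T_r(E,\phi)=\sum_{\alpha}(E',\alpha\phi),
\]
where $\alpha\colon E\to E'$ runs over the quotients of $E$ by its subgroups of order~$r$. It is defined over $\QQ$ and is the product of the $T_\ell$ for the primes $\ell\mid r$. It is an irreducible curve, being the birational image of the geometrically connected curve that classifies the triples $(E,\phi,\ker\alpha)$. The letter $\ell$ always denotes a prime not dividing~$n$; thus $T_\ell$ has bidegree $(\ell+1,\ell+1)$. Composite $r$ are needed only in Section~\ref{sec:general}.

\section{Hecke operators and endomorphisms of the Jacobian}\label{sec:jac}

Choose a prime $\lambda\mid n$ and let $V$ be the $\lambda$-adic Tate module of $J_H$ tensored with~$\ol\QQ_\lambda$. The ring $\End(J_H)$ acts faithfully on~$V$, and $u^\sigma$ acts as $\sigma u\sigma^{-1}$. We recall three standard facts.

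\begin{enumerate}[label=(\alph*)]
\item\label{f:dec} We have $V=V_1\oplus\dots\oplus V_g$, where $V_i$ is the irreducible two-dimensional representation $\rho_i$ of $\Gal(\ol\QQ/\QQ)$ attached to a newform $f_i$ of weight~$2$. The level of $f_i$ divides $n^2$ \cite[Appendix~A]{RSZ22}. It divides $n$ if $X_H$ is a quotient of $X_1(n)$ over~$\QQ$ \cite[Sections~6.6 and~9.5]{DS05}.

\item\label{f:ES} (Eichler--Shimura.) The $V_i$ can be chosen so that each $T_\ell$ acts on $V_i$ as the scalar $\tr\rho_i(\sigma)$, where $\sigma$ is a Frobenius element at~$\ell$.\footnote{To obtain this from the congruence relation $T_\ell=\sigma+\ell\langle\ell\rangle\sigma^{-1}$ \cite[Theorem~7.9 and Corollary~7.10]{Shi71}, choose $V_i$ so that the diamond operators act on it through a character. Then $\ell\langle\ell\rangle=\delta(\sigma)$ on $V_i$ for a Galois character~$\delta$. So $T_\ell$ preserves $V_i$, and it is scalar there by irreducibility. By Chebotarev's theorem, $\rho_i(s)+\delta(s)\rho_i(s)^{-1}$ is scalar for all~$s$. Since $\rho_i(s)+\det\rho_i(s)\,\rho_i(s)^{-1}=\tr\rho_i(s)$, the characters $\delta$ and $\det\rho_i$ agree outside the proper subgroup on which $\rho_i$ is scalar, hence everywhere.}

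\item\label{f:CM} If $f_i$ does not have CM, then $\rho_i$ is irreducible on every open subgroup. If $f_i$ has CM by the imaginary quadratic field~$K$, then $\rho_i$ is induced from a character of $\Gal(\ol\QQ/K)$ \cite[Section~4]{Rib77}. In this case $f_i$ comes from a Gr\"ossencharacter of some conductor~$\mathfrak m$, and its level is $|\disc K|\cdot\mathrm{Norm}(\mathfrak m)$ \cite[Section~3]{Rib77}.
\end{enumerate}

We call the fields $K$ that occur in \ref{f:CM} the \emph{CM fields of $J_H$}. The Gr\"ossencharacter sends the ideal $(a)$ to $a$ whenever $a\equiv1\bmod\mathfrak m$. Since $(1)=(-1)$, we have $\mathfrak m\ne(1)$, and therefore
\begin{equation}\label{eq:disc}
|\disc K|\text{ is a proper divisor of the level of }f_i.
\end{equation}
An induced representation as in \ref{f:CM} has trace zero outside $\Gal(\ol\QQ/K)$, so \ref{f:ES} gives
\begin{equation}\label{eq:inert}
T_\ell V_i=0\quad\text{if $f_i$ has CM by a field in which $\ell$ is inert.}
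\end{equation}
Let $V^{\mathrm C}$ be the sum of the $V_i$ with CM and let $V^{\mathrm N}$ be the sum of the others.

\begin{lem}\label{lem:comm}
Let $u\in\End(J_H)$ and let $\sigma$ be a Frobenius element at~$\ell$. Then $u$ preserves $V^{\mathrm C}$ and $V^{\mathrm N}$, and
\[
T_\ell u=u^\sigma T_\ell
\]
on $V^{\mathrm N}$. If $\ell$ is inert in every CM field of $J_H$, this equality holds in $\End(J_H)$.
\end{lem}

\begin{proof}
Let $U$ be an open normal subgroup of $\Gal(\ol\QQ/\QQ)$ that fixes $u$ and the CM fields. Both $u$ and $u^\sigma$ commute with~$U$. As representations of $U$, the space $V^{\mathrm C}$ is a sum of characters and $V^{\mathrm N}$ is a sum of irreducible planes, so $u$ preserves each of them.

Let $V_i,V_j\subset V^{\mathrm N}$ and let $w\colon V_i\to V_j$ be the corresponding block of~$u$. The block of $u^\sigma$ is $w'=\rho_j(\sigma)\,w\,\rho_i(\sigma)^{-1}$, and by \ref{f:ES} we must show that
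\[
\tr\rho_j(\sigma)\cdot w=\tr\rho_i(\sigma)\cdot w'.
\]
We may assume $w\ne0$. By Schur's lemma for $U$, the map $w$ is invertible and $w'=cw$ for a scalar~$c$. Thus $\rho_j(\sigma)=c\,w\rho_i(\sigma)w^{-1}$, so $\tr\rho_j(\sigma)=c\tr\rho_i(\sigma)$, as required.

If $\ell$ is inert in every CM field, then $T_\ell u$ and $u^\sigma T_\ell$ both vanish on $V^{\mathrm C}$ by~\eqref{eq:inert}.
\end{proof}

\section{Modularity of the automorphisms}\label{sec:mod}

We now give a sufficient condition for all the automorphisms of $X_H$ to be modular, and we check it in prime level.

\begin{defi}\label{def:modular}
An automorphism $u$ of $X_H$ is \emph{modular} if $u\circ\pi=\pi\circ m$ on $\ol\HH$ for some $m\in\PGL_2^+(\QQ)$.
\end{defi}

For $r$ prime, the next statement is \cite[Lemma~3.2]{DLM26}. We give a different proof.

\begin{lem}\label{lem:metric}
Let $r>1$ be squarefree and prime to~$n$. Suppose that for each $u\in\Aut(X_H)$ there is $v\in\Aut(X_H)$ with $(u\times v)(T_r)=T_r$. Then $X_H$ has only modular automorphisms.
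\end{lem}

\begin{proof}
The hyperbolic area form $y^{-2}dx\wedge dy$ descends to a form $\mu$ of finite total area on the complement of the cusps and elliptic points of~$X_H$. For $u\in\Aut(X_H)$ put $h_u=u^*\mu/\mu$, and consider the family
\[
\mathcal F=\{h_u\circ\pi\circ\gamma:\ u\in\Aut(X_H),\ \gamma\in\SL_2(\ZZ)\}.
\]
Each $F\in\mathcal F$ is a smooth function outside a closed discrete subset of $\HH$, and identities are understood away from such subsets. Each $F$ has period~$n$, because $\Gamma_H$ contains the normal subgroup~$\Gamma(n)$ of $\SL_2(\ZZ)$.

Let $F=h_u\circ\pi\circ\gamma$ and let $v$ be as in the statement. Since $\det(H)=(\ZZ/n\ZZ)^\times$, there is $\gamma'\in\SL_2(\ZZ)$ such that $\gamma'\smt r001\gamma^{-1}$ lies in $H$ modulo~$n$. The isogeny $E_\tau\to E_{r\tau}$, $z\mapsto rz$, carries $\psi_\tau$ to $\psi_{r\tau}\smt r001$, so \eqref{eq:unif} gives
\[
\big(\pi(\gamma\tau),\,\pi(\gamma'(r\tau))\big)\in T_r\qquad\text{for all }\tau\in\HH.
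\]
The branches of $T_r$ are given by M\"obius transformations, so the two projections $p_1,p_2\colon T_r\to X_H$ satisfy $p_1^*\mu=p_2^*\mu$. Pulling this back by $u\times v$, we get $h_u\circ p_1=h_v\circ p_2$. Hence
\[
F(\tau)=F_1(r\tau),\qquad\text{where }F_1=h_v\circ\pi\circ\gamma'\in\mathcal F.
\]
By induction on $k$, every $F\in\mathcal F$ has period $n/r^k$ for all $k\ge0$, so $dF$ vanishes along horizontal lines. Since $F(-1/\tau)$ also belongs to $\mathcal F$, the form $dF$ vanishes along the circles tangent to $\RR$ at~$0$ as well. These two families of curves are transversal off the imaginary axis, so $F$ is constant. Thus $h_u$ is constant, and comparing total areas gives $h_u=1$.

Being holomorphic and area-preserving, $u$ preserves the hyperbolic metric. A local lift of $u$ to $\HH$ is therefore the restriction of some $m\in\PGL_2^+(\RR)$, and $u\circ\pi=\pi\circ m$ on all of $\HH$ by analytic continuation. It follows that $m$ normalizes $\Gamma_H/\{\pm\Id\}$, so it permutes the set $\PP^1(\QQ)$ of parabolic fixed points. Hence $m\in\PGL_2^+(\QQ)$, and the identity extends to $\ol\HH$ by continuity.
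\end{proof}

To pass from the Jacobian to the curve we use the Lefschetz trace formula and the positivity of the Rosati involution \cite[Section~11.5 and Theorem~5.1.8]{BL04}. For correspondences $C$ and $D$ of bidegrees $(c,c)$ and $(d,d)$, they say that
\begin{equation}\label{eq:lef}
C\cdot D=2cd-\tr(C^tD)\qquad\text{and}\qquad\tr(C^tC)\ge0.
\end{equation}
Here $C\cdot D$ is the intersection number, $C^tD$ is the composition, and traces are taken on $H_1(X_H(\CC),\QQ)$.

\begin{lem}\label{lem:neg}
If $g>\ell^2+3\ell+4$, then $T_\ell\cdot T_\ell<0$.
\end{lem}

\begin{proof}
Put $A=T_\ell^tT_\ell$. By duality of isogenies, $T_\ell^t(E,\phi)=\sum(E',\ell^{-1}\alpha\phi)$, where $\alpha$ runs over the quotients of degree~$\ell$. For $k=1,2$ define $S_k(E,\phi)=\sum(E',\ell^{-k}\alpha\phi)$, where $\alpha$ runs over the quotients by cyclic subgroups of order~$\ell^{2k}$. The cyclic subgroups of $E$ of $\ell$-power order are the vertices of an $(\ell+1)$-regular tree, and $S_k$ is the sum over the vertices at distance~$2k$. Counting paths in this tree gives the usual Hecke relations
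\[
A=S_1+(\ell+1)\Delta,\qquad S_1S_1=S_2+(\ell-1)S_1+\ell(\ell+1)\Delta,
\]
and hence
\[
S_2=AA-(3\ell+1)A+\ell(\ell+1)\Delta.
\]
The divisor $S_2$ is effective, of degree $\ell^3(\ell+1)$ over each factor. It does not contain $\Delta$, since an elliptic curve without CM has no cyclic endomorphism of degree~$\ell^4$. As $A^t=A$, formula \eqref{eq:lef} gives
\[
0\le S_2\cdot\Delta\le2\ell^3(\ell+1)+(3\ell+1)\tr A-2g\,\ell(\ell+1).
\]
Suppose that $T_\ell\cdot T_\ell\ge0$. Then $\tr A\le2(\ell+1)^2$ by \eqref{eq:lef}, and so
\[
g\le\ell^2+\frac{(3\ell+1)(\ell+1)}{\ell}=\ell^2+3\ell+4+\frac1\ell.
\]
Since $g$ is an integer, this contradicts the hypothesis.
\end{proof}

The three lemmas combine into the following criterion.

\begin{thm}\label{thm:criterion}
Suppose that there is a prime $\ell\nmid n$ such that
\begin{enumerate}
\item $\ell$ is inert in every CM field of $J_H$;
\item $g>\ell^2+3\ell+4$.
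\end{enumerate}
Then $X_H$ has only modular automorphisms.
\end{thm}

\begin{proof}
Let $u\in\Aut(X_H)$ and let $\sigma$ be a Frobenius element at~$\ell$. The curve $T'=(u\times u^\sigma)(T_\ell)$ is the correspondence $u^\sigma T_\ell u^{-1}$. It has the same bidegree as $T_\ell$ and, by Lemma~\ref{lem:comm}, the same action on~$J_H$. By \eqref{eq:lef} and Lemma~\ref{lem:neg}, we have $T_\ell\cdot T'=T_\ell\cdot T_\ell<0$. Distinct irreducible curves meet non-negatively, so $T'=T_\ell$ and Lemma~\ref{lem:metric} applies.
\end{proof}

In prime level it remains only to choose~$\ell$.

\begin{thm}\label{thm:prime}
Let $p>181$ be a prime and let $H$ be a proper subgroup of $\GL_2(\ZZ/p\ZZ)$ with $-\Id\in H$ and $\det(H)=(\ZZ/p\ZZ)^\times$. Then $X_H$ has only modular automorphisms.
\end{thm}

\begin{proof}
Suppose first that $p$ divides $|H|$. The hypotheses prevent $H$ from containing $\SL_2(\FF_p)$, so $H$ lies in a Borel subgroup \cite[Proposition~15]{Ser72}. After conjugation in $\SL_2(\ZZ)$, we have $\Gamma_1(p)<\Gamma_H<\Gamma_0(p)$, with equalities allowed. The statement depends only on $\Gamma_H$, so we may replace $H$ by the group $\{\smt a*0*:a\in D\}$ for a suitable $D<\FF_p^\times$. Now $X_H$ is a quotient of $X_1(p)$ over $\QQ$, so $J_H$ has no CM fields, by \ref{f:dec} and~\eqref{eq:disc}. Moreover,
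\[
g\ge\mathrm{genus}(X_0(p))\ge\frac{p-13}{12}>14.
\]
Theorem~\ref{thm:criterion} applies with $\ell=2$.

Suppose now that $p\nmid|H|$, and let $\ell$ be the least quadratic non-residue modulo~$p$, which is a prime. By \ref{f:dec} and \eqref{eq:disc}, the only possible CM field is the quadratic subfield of $\QQ(\zeta_p)$, and $\ell$ is inert in it. We recall the elementary bound $\ell(\ell-1)<p$. Indeed, for $k=\lceil p/\ell\rceil$ we have $0<k\ell-p<\ell$, so $k\ell$ is a residue and $k$ is not; thus $\ell\le k<p/\ell+1$. Consequently
\[
\ell^2+3\ell+4=\ell(\ell-1)+4(\ell+1)<5p,
\]
and it suffices to show that $g>5p$.

The image of $\Gamma_H$ in $\PSL_2(\FF_p)$ has order prime to~$p$. By Dickson's classification \cite[Hauptsatz~II.8.27]{Hup67}, this order is at most $\max(p+1,60)=p+1$, so the index $d$ of the image is at least $p(p-1)/2$. An element of order $p$ fixes no coset, so $X_H$ has $d/p$ cusps. The number of cosets fixed by an element is at most the order of its centralizer, which is at most $p+1$ for elements of order $2$ or~$3$. So there are at most $p+1$ elliptic points of each order, and the genus formula \cite[Theorem~3.1.1]{DS05} gives
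\[
g\ge1+\frac d{12}-\frac d{2p}-\frac{p+1}4-\frac{p+1}3\ge\frac{p^2-21p+16}{24}>5p.\qedhere
\]
\end{proof}

\section{Curves of arbitrary level}\label{sec:general}

In composite level $J_H$ may have many CM fields. We then use $T_r$ for a composite $r$, so that different primes can kill different CM factors. For the lift to the curve we return to the gonality argument of \cite[Section~2]{DLM22}. We need three published estimates, in which the implied constants are absolute.
\begin{itemize}
\item If $g\ge1$, the least $n_0$ with $\Gamma(n_0)\subset\Gamma_H$ satisfies $n_0=O(g)$ \cite[Equation~(4.22)]{CP84}.
\item The gonality of $X_H$ over $\CC$ is at least $\frac{21}{200}(g-1)$ \cite{Abr96}.
\item (P\'olya--Vinogradov.) The partial sums of a non-principal Dirichlet character modulo $q$ are $O(\sqrt q\log q)$ \cite[Chapter~23]{Dav00}.
\end{itemize}

\begin{thm}\label{thm:general}
A geometrically connected modular curve $X_H$, of any level, has only modular automorphisms as soon as its genus exceeds an absolute constant.
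\end{thm}

\begin{proof}
As observed at the end of \cite[Section~3]{DLM26}, we may assume that $n$ and $n_0$ have the same prime divisors. To see this, write $n=n'n''$, where $n''$ is the largest divisor of $n$ prime to~$n_0$. Then $H$ contains $\{\Id\}\times\SL_2(\ZZ/n''\ZZ)$. So the group $H'=\{h\in\GL_2(\ZZ/n'\ZZ):(h,\Id)\in H\}$ contains $-\Id$, has surjective determinant and satisfies $\Gamma_{H'}=\Gamma_H$, and we replace $H$ by~$H'$. By \ref{f:dec} and \eqref{eq:disc}, every CM field of $J_H$ is now ramified only at primes dividing $n_0$, so its discriminant divides $q=4n_0$.

Let $\mathcal X$ be the group of real Dirichlet characters modulo~$q$. It has order $O_\varepsilon(q^\varepsilon)$ for every $\varepsilon>0$, so the P\'olya--Vinogradov inequality gives
\[
\sum_{1\le r\le q^{2/3}}\ \sum_{\chi\in\mathcal X}\chi(-r)=\frac{\varphi(q)}q\,q^{2/3}+O_\varepsilon(q^{1/2+\varepsilon}).
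\]
This is positive for large~$q$. Hence there is a positive integer $r=O(q^{2/3})$, prime to $q$, with $\chi(r)=\chi(-1)$ for all $\chi\in\mathcal X$; for bounded $q$ one can take $r=q-1$. Dividing by a square, we may assume that $r$ is squarefree. We have $r>1$, since $r\equiv-1\bmod4$. The degree of $T_r$ is $\prod_{\ell\mid r}(\ell+1)=O(q^{3/4})=O(g^{3/4})$, which is less than half the gonality when $g$ is large.

The character $\chi$ of a CM field is odd, so $\chi(r)=-1$ and some prime dividing $r$ is inert in that field. By \eqref{eq:inert}, $T_r$ vanishes on~$V^{\mathrm C}$. Let $u\in\Aut(X_H)$. Applying Lemma~\ref{lem:comm} once for each prime dividing $r$, we find a Galois conjugate $v$ of $u$ with $T_ru=vT_r$ on~$V^{\mathrm N}$. Both sides vanish on $V^{\mathrm C}$, so the equality holds in $\End(J_H)$.

For any two points $P$ and $Q$, the effective divisors
\[
T_ru(P)+vT_r(Q)\qquad\text{and}\qquad vT_r(P)+T_ru(Q)
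\]
are therefore linearly equivalent. Their degree is less than the gonality, so they are equal. Given $P$, choose $Q$ such that $T_ru(P)$ and $T_ru(Q)$ have disjoint supports. We obtain $T_ru(P)=vT_r(P)$. Thus $(u\times v)(T_r)=T_r$, and Lemma~\ref{lem:metric} applies.
\end{proof}

\end{document}
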